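\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\Ci}{\mathcal{C}^\imath}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
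\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\title[Hermitian $\imath$quantum groups and the category $\mathcal{O}$]{Integrable modules over Hermitian $\imath$quantum groups and the parabolic category $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~17B10; Secondary~17B37}

\begin{document}
\maketitle

\begin{abstract}
We determine the category of finite-dimensional integrable modules over an $\imath$quantum group of Hermitian type with arbitrary parameters.
It is equivalent, as a module category, to the quotient of a parabolic category $\cO$ by the modules of non-maximal Gelfand--Kirillov dimension.
As applications, we find exactly when the category is semisimple, classify the simple integrable modules, express their dimensions in terms of Kazhdan--Lusztig polynomials, and prove a filtered Peter--Weyl theorem.
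\end{abstract}

\section{Introduction}

\subsection{Representation theory}
A quantum symmetric pair consists of a quantum group $\U$ and a coideal subalgebra $\Ui$, called an $\imath$quantum group (\cite{Let02}, \cite{Kol14}).
It depends on a Satake diagram and on parameters $\boldsymbol\varsigma$, $\boldsymbol\kappa$.
Watanabe \cite{Wat24} defined integrable $\Ui$-modules and showed that they include the restrictions of integrable $\U$-modules.
In finite type, and for special parameters, he used contravariant forms to obtain complete reducibility and a Peter--Weyl decomposition.
Kolb and Meereboer \cite{KM26} have since studied branching and specialization, assuming semisimplicity for their finite type results on specialization.

If an irreducible Satake diagram of finite type is not Hermitian, then over an algebraically closed field all choices of parameters are conjugate under the torus.
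Complete reducibility therefore holds for all of them.
In the six Hermitian families one essential parameter remains, and complete reducibility can fail, as was observed for $\mathfrak{sl}_3$ in \cite{AKR17}.
The aim of this paper is to determine the category of integrable modules for every value of this parameter.

\subsection{The parabolic category $\cO$}
In the Hermitian case, the fixed point subalgebra is a Levi subalgebra $\fl$ of a maximal parabolic subalgebra of $\g$.
The symmetric space can then be quantized in a second way, by operators on a parabolic Verma module.
The two quantizations have been compared for projective spaces by Mudrov \cite{Mud18}, and for classical groups by Algethami and Mudrov \cite{AM23}.
De Commer, Neshveyev, Tuset, and Yamashita (\cite{DNTY19}, \cite{DNTY23}) proposed to compare quantizations of symmetric spaces through their module categories.

The closest earlier work is that of Hoshino and Watanabe \cite{HW26} on type AIII (see \cite{SW26} for $\mathfrak{gl}_4$).
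They classify the simple integrable modules and decide when the category is semisimple.
In the semisimple case they identify it with a subcategory of a quantum parabolic category $\cO$.

In the non-semisimple case, the right object turns out to be a \emph{quotient} of the parabolic category $\cO$.
The simple objects which survive are those of maximal Gelfand--Kirillov dimension, whose special role in category $\cO$ was discovered by Irving \cite{Irv85}.

\subsection{Results}
Let $\Bbbk$ be an algebraically closed field containing $\mathbb{Q}(q)$.
Let $o$ be the node of the Dynkin diagram which does not belong to $\fl$, let $\tau$ be the involution of the Satake diagram, and let $h^\vee$ be the dual Coxeter number.
We attach to the parameters the scalar $t := q_o^{-h^\vee} y$, where
\begin{equation}\label{eq: y}
  y + y^{-1} + 2 = -\frac{(q_o - q_o^{-1})^2 \kappa_o^2}{q_o \varsigma_o} \ \text{ if } \tau(o) = o,
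  \qquad
  y = (-1)^{h^\vee} \frac{\varsigma_{\tau(o)}}{\varsigma_o} \ \text{ if } \tau(o) \neq o.
\end{equation}
In the first case either solution $y$ may be taken.
Let $\cO_t$ be the parabolic category $\cO$ of $\U$ which contains the scalar parabolic Verma module $M$ on whose generator $K_o^2$ acts by $t$.
Let $\rk N$ be the growth rate of $N \in \cO_t$ relative to $M$ (Subsection \ref{subsect: O}), and let $\Ci$ be the category of finite-dimensional integrable $\Ui$-modules.

\begin{main}
For every Hermitian Satake diagram and all parameters, there is an exact functor $\Psi \colon \cO_t \rightarrow \Ci$ which commutes with tensoring by finite-dimensional $\U$-modules, sends $M$ to the trivial module, and satisfies $\dim \Psi(N) = \rk N$.
It induces an equivalence
\[
  \cO_t / \{ N \mid \rk N = 0 \} \simeq \Ci.
\]
\end{main}

We draw the following consequences.
\begin{itemize}
  \item The category $\Ci$ is semisimple if and only if $t \notin q^{2\Z}$ (Theorem \ref{thm: ss}). In type AIII this agrees with \cite[Theorem 6.1]{HW26}.
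  \item The simple integrable modules are classified, and their dimensions are explicit sums involving Kazhdan--Lusztig polynomials (Theorem \ref{thm: simple}).
  \item There are Weyl modules with the classical dimensions and branching rules. Projective and injective objects coincide and satisfy BGG reciprocity. The Peter--Weyl decomposition survives as a filtration (Theorem \ref{thm: PW}).
\end{itemize}
To our knowledge, the equivalence and the dimension formula in the non-semisimple case have not appeared before in rank greater than one, even in type AIII.
The proof is uniform and covers the exceptional types.
Unlike \cite{HW26}, we require $q$ to be transcendental, and we do not consider non-integrable modules.

Each of the two categories can be recovered from an internal endomorphism algebra.
Both algebras receive a map from the reflection equation algebra, one through the universal $K$-matrix (an idea from \cite{KS09}, \cite{Kol20}) and one through the $R$-matrix.
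Near $q = 1$, a deformation argument shows that the two maps have the same kernel.
Quantum traces then determine $t$, and a comparison of lattices carries the isomorphism to all parameters.

\subsection{Organization}
Section \ref{sec: qg} treats the parabolic category $\cO$ and its quotient.
Section \ref{sec: qsp} collects what we need about $\imath$quantum groups.
In Section \ref{sec: end} we reduce the Main Theorem to an isomorphism of algebras, which is constructed in Section \ref{sec: comp}.
Section \ref{sec: app} contains the applications.

\section{Quantum groups}\label{sec: qg}
In this section, we fix notation and study the quotient category which appears in the Main Theorem.

\subsection{Finite-dimensional modules}
Let $\g$ be a complex simple Lie algebra, $G$ the simply connected group, and $\alpha_i$ $(i \in I)$ the simple roots.
Let $X \supset X^+$ be the integral and the dominant weights, $Y$ the coroot lattice, $w_0$ the longest element of the Weyl group, and $\rho$ the half sum of the positive roots.
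We normalize the invariant form by $(\alpha_i,\alpha_i) = 2d_i$ with $\min_i d_i = 1$, and set $q_i := q^{d_i}$.
We fix compatible roots $q^{1/n} \in \Bbbk$.

Let $\U$ be the quantum group over $\Bbbk$ as in \cite{Lus93}, with $K_i = K_{d_i h_i}$ and
\[
  \Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \qquad \Delta(F_i) = F_i \otimes K_i^{-1} + 1 \otimes F_i.
\]
Let $\cR$ be the category of finite-dimensional weight modules.
Its simple objects are the $V(\lambda)$, $\lambda \in X^+$, and we write $v_\mu \in V(\lambda)$ for the canonical basis vector of an extremal weight $\mu$.
We use the braiding
\begin{equation}\label{eq: braiding}
  c_{V,W}(v \otimes w) = q^{-(\wt v, \wt w)} \Theta(w \otimes v), \qquad
  \Theta \in 1 \otimes 1 + \textstyle\prod_{\mu > 0} \U^-_{-\mu} \otimes \U^+_\mu,
\end{equation}
of \cite[Chapter 7]{Jan96}.
The twist $\vartheta$ acts on $V(\lambda)$ by $q^{-(\lambda,\lambda+2\rho)}$.
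By a \emph{module category} we mean a right module category over $\cR$.

\subsection{Hermitian Satake diagrams}
We fix a Satake diagram $(I_\bullet,\tau)$ and a node $o \in I_\circ := I \setminus I_\bullet$ from the following list, in Bourbaki's numbering.
In each case $\tau = -w_0$.
We speak of the \emph{tube case} when $\tau(o) = o$.
\[
\begin{array}{l|l|l|l|l}
  \text{type} & \g & o & I_\bullet & \text{tube case} \\ \hline
  \text{AIII, AIV} & A_n & r \ (2r \leq n+1) & \{ r+1,\dots,n-r \} & 2r = n+1 \\
  \text{BDI} & B_n,\ D_n & 1 & \{ 3,\dots,n \} & \text{always} \\
  \text{CI} & C_n & n & \emptyset & \text{always} \\
  \text{DIII} & D_n & n & \{ j < n \mid j \text{ odd} \} & n \text{ even} \\
  \text{EIII} & E_6 & 1 & \{ 3,4,5 \} & \text{never} \\
  \text{EVII} & E_7 & 7 & \{ 2,3,4,5 \} & \text{always}
\end{array}
\]
Let $\varpi$ be the fundamental weight at $o$, and $\g = \fn^- \oplus \fl \oplus \fn^+$ the grading it defines.
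The subalgebras $\fn^\pm$ are abelian, and the fixed point subalgebra of the Satake diagram is conjugate to $\fl$.
Let $L \subset G$ be the Levi subgroup, $X_\fl^+ \subset X$ the set of $\fl$-dominant weights, and $V_\fl(\nu)$ the simple $\fl$-module of highest weight $\nu$.
Let $\Sigma$ be the set of roots of $\fn^+$.
Each $\beta \in \Sigma$ contains $\alpha_o$ exactly once, so $(\varpi,\beta) = d_o$, and we have $2\rho = 2\rho_\fl + h^\vee \varpi$.

Let $w_\bullet$ be the longest element for $I_\bullet$, and set
\[
  \theta := -w_\bullet \tau = w_\bullet w_0, \qquad \check X := (1-\theta)X, \qquad X^\imath := X/\check X, \qquad \check X^+ := \check X \cap X^+.
\]
For $\lambda \in \check X^+$ we have $\theta\lambda = w_0\lambda = -\lambda$.

\begin{lem}\label{lem: classical}
\begin{enumerate}
  \item The $G$-module $\C[G/L]$ is multiplicity-free, and its set of highest weights is $\check X^+$.
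  \item The $\fl$-module $S(\fn^-)$ is multiplicity-free, and its lowest weights lie in $\check X$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is the Cartan--Helgason theorem (\cite{Vus74}).
The second is due to Schmid \cite{Sch69}; we recall the reason.
Let $z \neq 0$ be central in $\fl$.
The orbit $Gz \simeq G/L$ contains $z + \fn^+$.
Hence $S(\fn^-) \subset \C[\g]$ embeds into $\C[G/L]$.
Since $\fn^-$ annihilates $S(\fn^-)$, lowest weight vectors for $\fl$ become lowest weight vectors for $\g$.
\end{proof}

\subsection{The parabolic category $\cO$}\label{subsect: O}
Let $t = \sigma^2 \in \Bbbk^\times$.
Let $\cO_t$ be the category of finitely generated $X$-graded modules $N = \bigoplus_\nu N_\nu$ over the subalgebra generated by the $E_i, F_i, K_i^{\pm 1}$ such that
\begin{itemize}
  \item $K_i$ acts on $N_\nu$ by $\sigma^{\delta_{i,o}} q^{(\alpha_i,\nu)}$;
  \item the subalgebra generated by $E_i$ $(i \in I)$ and $F_j$ $(j \neq o)$ acts locally finitely.
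\end{itemize}
It is a module category.
Tensoring on the left with a one-dimensional module shows that the sign of $\sigma$ is irrelevant.

For $\nu \in X_\fl^+$, let $M(\nu)$ be the parabolic Verma module and $L(\nu)$ its simple quotient.
Set $M := M(0)$, with generator $m$.
We use the following standard facts, whose proofs are as in the classical case (\cite[Chapter 9]{Hum08}, \cite[Chapter 4]{Jos95}).
The objects of $\cO_t$ have finite length, and the classes $[M(\nu)]$ form a basis of the Grothendieck group.
The module $M(\nu) \otimes V$ has a filtration by parabolic Verma modules, with the multiplicities of $V_\fl(\nu) \otimes V$.
Each $L(\nu)$ has a projective cover $P(\nu)$, which is filtered by parabolic Verma modules with $(P(\nu) : M(\mu)) = [M(\mu) : L(\nu)]$.
There is a duality $N \mapsto N^\vee$ which fixes the simple modules and commutes with tensor products.

\begin{lem}\label{lem: nonresonant}
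If $t \notin q^{2\Z}$, then $\cO_t$ is semisimple and all $M(\nu)$ are simple.
\end{lem}

\begin{proof}
The factors $t q^{2(\nu+\rho,\beta)} - q^{n(\beta,\beta)}$ of the Shapovalov determinant with $\beta \in \Sigma$ never vanish.
By the Jantzen sum formula, the highest weights of the composition factors of $M(\nu)$ lie in the dot orbit of $\nu$ under the Weyl group of $\fl$.
This orbit meets $X_\fl^+$ only in $\nu$.
Hence $M(\nu) = L(\nu)$, and reciprocity gives $P(\nu) = L(\nu)$.
\end{proof}

Let $N_{\leq r}$ be the sum of the $N_\nu$ with $-(\varpi,\nu) \leq r$, and set
\[
  \rk N := \lim_{r \to \infty} \frac{\dim N_{\leq r}}{\dim M_{\leq r}}.
\]
We have $\rk M(\nu) = \dim V_\fl(\nu)$.
Hence the limit exists for all $N \in \cO_t$ and is a nonnegative integer.
It is additive, and $\rk(N \otimes V) = \rk N \cdot \dim V$.
It vanishes exactly when the Gelfand--Kirillov dimension of $N$ is less than $\dim \fn^-$.
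Let $\bO_t$ be the Serre quotient of $\cO_t$ by the modules of rank zero, and $\overline N$ the image of $N$.
The category $\bO_t$ is a module category with a duality.
Its simple objects are the $\overline{L(\nu)}$ with $\rk L(\nu) > 0$, and the $\overline{P(\nu)}$ are their projective covers.

\begin{lem}\label{lem: growth}
Every nonzero graded $\U^-$-submodule $N \subseteq M$ satisfies $\dim N_{\leq r} \sim \dim M_{\leq r}$.
In particular, $M$ has a simple socle, and the socle has rank one.
\end{lem}

\begin{proof}
By the PBW theorem, $M$ is free of rank one over the subalgebra of $\U^-$ generated by the root vectors attached to $\Sigma$.
This subalgebra is a domain, so $N$ contains a shifted copy of it.
\end{proof}

\begin{prop}\label{prop: O generated}
Every object of $\bO_t$ is a quotient of some $\overline M \otimes V$, and a subobject of some $\overline M \otimes V'$, with $V,V' \in \cR$.
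\end{prop}

\begin{proof}
By duality it suffices to treat quotients.
Let $N \in \cO_t$ and $w \in N_\mu$.
Let $V$ be the simple module of lowest weight $-\lambda$.
For large $\lambda$ there is a $\U^+$-homomorphism $V \rightarrow N$ which sends the lowest weight vector to $w$.
By the tensor identity it induces a map to $N$ from the tensor product of the Verma module of weight $\mu+\lambda$ with $V$.
By adjunction, this map factors through $M(\mu+\lambda) \otimes V$.
Thus $N$ is a quotient of a sum of modules $M(\nu) \otimes V$.

For $n \gg 0$, there is a simple module $V$ whose lowest $\fl$-type has highest weight $\nu - n\varpi$.
Then $M(\nu)$ is a quotient of $M(n\varpi) \otimes V$.
Finally, $M(n\varpi)$ is a submodule of $M \otimes V(n\varpi)$.
The objects $\overline M$ and $\overline{M(n\varpi)}$ have rank one, so they are simple and self-dual.
Hence $\overline{M(n\varpi)}$ is also a quotient of $\overline M \otimes V(n\varpi)$.
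\end{proof}

\section{Quantum symmetric pairs}\label{sec: qsp}
We now recall integrable modules and the universal $K$-matrix, keeping track of their dependence on the parameters.

\subsection{Integrable modules}
The $\imath$quantum group $\Ui$ is generated by $E_j, F_j$ $(j \in I_\bullet)$, $K_h$ $(h \in Y,\ \theta h = h)$, and
\[
  B_k := F_k + \varsigma_k T_{w_\bullet}(E_{\tau(k)}) K_k^{-1} + \kappa_k K_k^{-1} \qquad (k \in I_\circ).
\]
Here $T_{w_\bullet}$ is formed from Lusztig's $T''_{i,1}$, and $\varsigma_k \in \Bbbk^\times$, $\kappa_k \in \Bbbk$.
For our diagrams, the conditions on the parameters (\cite[Section 7]{Let02}, \cite[Section 5]{Kol14}) read as follows: $\varsigma_k = \varsigma_{\tau(k)}$ unless $k \in \{ o,\tau(o) \}$, and $\kappa_k = 0$ unless $k = o = \tau(o)$.

Conjugation by a character $x$ of $X$ with $x(\alpha_j) = 1$ for $j \in I_\bullet$ multiplies $\varsigma_k$ by $x(\alpha_k + \alpha_{\tau(k)})$ and $\kappa_o$ by $x(\alpha_o)$.
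It does not change \eqref{eq: y}.
So we may assume that $\varsigma_k = 1$ for $k \notin \{ o,\tau(o) \}$ and that, for some $u \in \Bbbk^\times$,
\begin{align*}
  &\varsigma_o = q_o^{-1}, \quad \kappa_o = \{u\} := \frac{u - u^{-1}}{q_o - q_o^{-1}} && \text{in the tube case}, \\
  &\varsigma_o = u^{-1}, \quad \varsigma_{\tau(o)} = \epsilon u, \quad \epsilon := (-1)^{h^\vee - 1} && \text{otherwise}.
\end{align*}
We denote this algebra by $\Ui_u$.
In both cases \eqref{eq: y} is solved by $y = -u^2$.
In the tube case we have $\Ui_u = \Ui_{-1/u}$.
In the other case $q_o = q$, and the table shows that $\epsilon = (-1)^{\langle 2\rho_\bullet^\vee, \alpha_o \rangle}$, where $2\rho_\bullet^\vee$ is the sum of the positive coroots of $I_\bullet$.

A \emph{weight module} is a $\Ui$-module with a compatible $X^\imath$-grading, and morphisms are required to preserve the grading.
In \cite[Subsection 3.3]{Wat24}, certain finite-dimensional $\U$-modules $V^\imath(\lambda,\mu)$ are defined, each generated over $\Ui$ by a distinguished vector.
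A weight module is \emph{integrable} if each weight vector is the image of the distinguished vector under a homomorphism from some $V^\imath(\lambda,\mu)$.
Let $\Ci$, or $\Ci_u$, be the category of finite-dimensional integrable modules, and $\one$ the trivial module.

\begin{prop}\label{prop: Ci}
The category $\Ci$ is an abelian module category.
Its objects are exactly the quotients of the restrictions $\one \otimes V$, $V \in \cR$.
\end{prop}

\begin{proof}
By definition, integrability passes to submodules and quotients, and each object of $\Ci$ is a quotient of a restriction.
Restrictions are integrable by \cite[Proposition 4.3.2]{Wat24}, whose proof does not depend on the ground field.
Since $\Delta(\Ui) \subset \Ui \otimes \U$, the assertion follows.
\end{proof}

Set $B_j := F_j$ for $j \in I_\bullet$.
Then
\begin{equation}\label{eq: triangular}
  B_{i_1} \cdots B_{i_n} v_\lambda = F_{i_1} \cdots F_{i_n} v_\lambda + (\text{terms of weights of greater height}).
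\end{equation}
In particular $V(\lambda) = \Ui v_\lambda$.
The same holds for the standard lattice of $V(\lambda)$ over any ring which contains the parameters and in which $q$ and the nonzero quantum integers are invertible.

\subsection{One-dimensional modules}
Tensoring with a one-dimensional module shifts the parameter $u$.

\begin{lem}\label{lem: shift}
\begin{enumerate}
  \item Outside the tube case, $V(\varpi)$ has at most one quotient of dimension one in $\Ci_u$. In the tube case it has at most two, and such a quotient is determined by the eigenvalue of $B_o$, which is $\{uq_o\}$ or $\{uq_o^{-1}\}$.
  \item Let $N$ be such a quotient. Up to a shift of the grading, $N \otimes V$ is the restriction of $V$ to $\Ui_{u'}$. Here $u' = uq_o$ outside the tube case, and $u' = uq_o^{\pm 1}$, according to the eigenvalue, in the tube case.
\end{enumerate}
\end{lem}

\begin{proof}
The module $N$ is spanned by the image of $v_\varpi$, and the quotient map is determined by the character of $N$.
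The vector $v_\varpi$ is annihilated by $E_j$ $(j \in I_\bullet)$ and by $B_i$ $(i \neq o)$.
Outside the tube case we have $\alpha_o \notin \check X$, so $B_o$ acts on $N$ by zero.
In the tube case, $B_o$ preserves the span of $v_\varpi$ and $F_o v_\varpi$, and its eigenvalues there are $\{uq_o^{\pm 1}\}$.
This proves (1).

By \cite[proof of Proposition 5.2]{Kol14}, we have
\[
  \Delta(B_k) = B_k \otimes K_k^{-1} + 1 \otimes F_k + \varsigma_k K_{w_\bullet \alpha_{\tau(k)} - \alpha_k} \otimes T_{w_\bullet}(E_{\tau(k)}) K_k^{-1}
\]
up to terms whose first factor involves some $E_j$, $j \in I_\bullet$.
So on $N \otimes V$ the parameter $\varsigma_k$ is multiplied by $q^{(\varpi,\alpha_{\tau(k)} - \alpha_k)}$, and $\kappa_k$ is replaced by the eigenvalue of $B_k$ on $N$.
This gives (2).
\end{proof}

\subsection{Cylinder structures}
\begin{defi}
A \emph{cylinder structure} on an object $N$ of a module category is a natural family of automorphisms $e_V$ of $N \otimes V$, $V \in \cR$, such that
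\begin{equation}\label{eq: cylinder}
  e_{V \otimes W} = (e_V \otimes 1)(1 \otimes c_{W,V})(e_W \otimes 1)(1 \otimes c_{V,W}).
\end{equation}
\end{defi}

Let $\Lambda \colon X \rightarrow \Bbbk^\times$ be a character with $\Lambda(\alpha_i) = \sigma^{\delta_{i,o}}$.
Formula \eqref{eq: braiding} defines $c_{M,V}$ and $c_{V,M}$, if for $M_\nu$ and $V_\mu$ we read the scalar factor as $\Lambda(\mu)^{-1} q^{-(\mu,\nu)}$.
By the axioms of a braiding and a twist,
\[
  e^\Lambda_V := c_{V,M} c_{M,V} (1 \otimes \vartheta_V)
\]
is a cylinder structure on $M$.

Next, let $\gamma \colon X \rightarrow \Bbbk^\times$ be a character with $\gamma(\alpha_j) = 1$ for $j \in I_\bullet$ and $\gamma(\alpha_k) = -\varsigma_k$ for $k \in I_\circ$.
It is unique up to a character of $X$ which is trivial on the roots, that is, up to the center of $G$.

\begin{prop}\label{prop: K}
There is a cylinder structure $\cK = \cK^\gamma$ on $\one \in \Ci$ such that
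\begin{equation}\label{eq: corner}
  \cK v_{\theta\lambda} = k_\lambda \gamma(\lambda) v_\lambda \quad \text{in } V(\lambda),
\end{equation}
where $k_\lambda \in \pm q^{\mathbb{Q}}$ does not depend on the parameters.
The matrix entries of $\cK^{\pm 1}$ are regular functions of $(\gamma,\boldsymbol\kappa)$.
The operators $\cK^{\pm 1}$ preserve the standard lattices over any ring as after \eqref{eq: triangular} which contains the roots of $q$ and the values of $\gamma$.
\end{prop}

\begin{proof}
Suppose first that the parameters are compatible with the bar involution in the sense of \cite{BK19}.
Balagovi\'c and Kolb construct $\cK = \mathfrak{X} \xi T_{w_\bullet}^{-1} T_{w_0}^{-1}$.
Here $\mathfrak X$ lies in a completion of $\U^+$ and has constant term $1$, and $\xi$ acts on weight $\mu$ by $\gamma(\mu)$ times a power of $q$.
Since $\tau = -w_0$, the diagram twist in their work is trivial.
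Thus $\cK$ commutes with $\Ui$ by \cite[Corollary 7.7]{BK19}, and satisfies \eqref{eq: cylinder} by \cite[Theorem 9.5]{BK19}.
Formula \eqref{eq: corner} is clear from the form of $\cK$, and so is the fact that its determinant on $V(\lambda)$ is a constant in $\pm q^{\mathbb{Q}}$.

Now \eqref{eq: corner} gives
\[
  \cK^{-1} B_{i_1} \cdots B_{i_n} v_\lambda = k_\lambda^{-1} \gamma(\lambda)^{-1} B_{i_1} \cdots B_{i_n} v_{\theta\lambda}.
\]
By \eqref{eq: triangular}, this shows that $\cK^{-1}$ preserves the $X^\imath$-grading and the lattices, and that its entries are regular functions of $(\gamma,\boldsymbol\kappa)$.
The determinant shows the same for $\cK$.
The compatible parameters are Zariski dense.
So these regular functions define $\cK$ for all parameters, and all the identities persist.
\end{proof}

\section{Internal endomorphism algebras}\label{sec: end}
The aim of this section is to show that the Main Theorem follows from an isomorphism between two multiplicity-free algebras.

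\subsection{Multiplicities}
For an object $N$ of a module category, set
\[
  \cE(N) := \bigoplus_{\lambda \in X^+} \Hom(N \otimes V(\lambda), N) \otimes V(\lambda),
\]
so that $\Hom_\U(V, \cE(N)) = \Hom(N \otimes V, N)$.
The product $(T,T') \mapsto T' \circ (T \otimes 1)$ makes $\cE(N)$ a $\U$-module algebra.
It determines the module category formed by the objects $N \otimes V$ (\cite[Section 7.9]{EGNO15}).

For $N = \one$ or $N = M$, the element $T \otimes v$ acts on the underlying space of $N$ by $n \mapsto T(n \otimes v)$, and this is a right action of $\cE(N)$.
For $N = \one$ we obtain a character $\ev \colon \cE(\one) \rightarrow \Bbbk$.
The algebra $\cE(\one)$ is the coordinate ring of the quantum symmetric space.
For $N = M$ we let $\ev(x)$ be the coefficient of $m$ in $m \cdot x$.

\begin{lem}\label{lem: mult}
\begin{enumerate}
  \item The modules $\cE(\one)$ and $\cE(\overline M)$ are multiplicity-free, and their highest weights lie in $\check X^+$.
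  \item The natural map $\cE(M) \rightarrow \cE(\overline M)$ is injective. Each lowest weight vector of $\cE(M)$ acts injectively on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
A morphism $V(\lambda) \rightarrow \one$ is determined by its value on $v_\lambda$.
For reasons of grading, this value is zero unless $\lambda \in \check X$.
This proves the claim on $\cE(\one)$.

Let $N \subseteq M$ be a nonzero submodule and $T \colon N \otimes V(\lambda) \rightarrow M$ a nonzero morphism.
Since $N \otimes v_{w_0\lambda}$ generates $N \otimes V(\lambda)$, the map $x := T(- \otimes v_{w_0\lambda})$ determines $T$.
It commutes with each $F_i$ up to a scalar, so its kernel and image are graded $\U^-$-submodules of $M$.
By Lemma \ref{lem: growth} they cannot both be nonzero.
Hence $x$ is injective.

Fix a nonzero weight vector $w \in N$ annihilated by all $F_j$, $j \neq o$.
Then $xw$ is another such vector.
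As a module over the quantum Levi subalgebra, $M$ decomposes as $S(\fn^-)$ does.
By Lemma \ref{lem: classical} (2), $xw$ lies in a line which depends only on $w$ and $\lambda$, and $w_0\lambda \in \check X$.
So $\Hom(N \otimes V(\lambda), M)$ has dimension at most one, and vanishes unless $\lambda \in \check X^+$.

Now let $N$ be the socle of $M$, so that $\overline N = \overline M$.
By adjunction, $N \otimes V$ has no nonzero quotient of rank zero, and $M$ has no nonzero submodule of rank zero.
Hence $\Hom(\overline M \otimes V, \overline M) = \Hom(N \otimes V, M)$.
This proves (1).
Taking $N = M$ above gives the second claim in (2), and the first follows from it.
\end{proof}

\subsection{A criterion for equivalence}
\begin{prop}\label{prop: criterion}
Suppose that $\cE(\one) \simeq \cE(\overline M)$ as $\U$-module algebras.
Then there is an equivalence of module categories $\bO_t \simeq \Ci$ which sends $\overline M$ to $\one$.
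The resulting functor $\Psi \colon \cO_t \rightarrow \Ci$ satisfies $\dim \Psi(N) = \rk N$.
\end{prop}

\begin{proof}
The isomorphism identifies the full subcategories of direct summands of the objects $\overline M \otimes V$ and of the objects $\one \otimes V$.
Call this common module category $\mathcal P$.
Let $P \neq 0$ be projective in $\bO_t$.
By Proposition \ref{prop: O generated}, it lies in $\mathcal P$.

We claim that $P$ is projective in $\Ci$ as well.
By Proposition \ref{prop: Ci}, it suffices to split each morphism $g \colon P' \rightarrow P$ of $\mathcal P$ which is surjective in $\Ci$.
If $g$ had a nonzero cokernel in $\bO_t$, this cokernel would embed into an object of $\mathcal P$ by Proposition \ref{prop: O generated}.
We would obtain a morphism $g' \neq 0$ of $\mathcal P$ with $g'g = 0$, which is impossible in $\Ci$.
So $g$ is an epimorphism in $\bO_t$, and it splits.

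The objects $P \otimes V$ are thus projective in both categories.
By adjunction one of them has a nonzero morphism to the base object $\overline M$, respectively $\one$.
This morphism is an epimorphism, since the base object is simple.
Hence the objects $P \otimes V$ generate both categories.
So the two abelian categories have enough projectives and the same module category of projectives.
This gives the equivalence.

For the last claim, set $f(\nu) := \dim \Psi(M(\nu))$ for $\nu \in X_\fl^+$.
Extend $f$ to $X$ so that $f(\nu)$ is an alternating function of $\nu + \rho_\fl$ under the Weyl group of $\fl$.
The filtration of $M(\nu) \otimes V$ gives
\begin{equation}\label{eq: harmonic}
  \sum_{\mu} \dim V_\mu \cdot f(\nu + \mu) = \dim V \cdot f(\nu) \qquad (V \in \cR,\ \nu \in X).
\end{equation}
The identity is the only common zero of the functions $\ch V - \dim V$ on the maximal torus.
So $f$ is annihilated by a power of the augmentation ideal of $\C[X]$, and is a polynomial.

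By \eqref{eq: harmonic}, the top homogeneous part $f_0$ of $f$ is harmonic.
It is alternating, and nonnegative on the $\fl$-dominant chamber.
The product $\pi$ of the positive coroots of $\fl$ has the same properties, so $f_0 \pi \geq 0$ everywhere.
Homogeneous harmonic polynomials of different degrees are orthogonal on the unit sphere.
Hence $\deg f = \deg \pi$, and $f(\nu)$ is proportional to $\pi(\nu + \rho_\fl)$.
Since $f(0) = 1$, we get $f(\nu) = \dim V_\fl(\nu) = \rk M(\nu)$.
The claim follows because the $[M(\nu)]$ span the Grothendieck group.
\end{proof}

\section{Comparison of the two algebras}\label{sec: comp}
We construct the isomorphism required in Proposition \ref{prop: criterion}, first for countably many parameters and then for all.

\subsection{The reflection equation algebra}
Let $\F := \bigoplus_\lambda V(\lambda) \otimes V(\lambda)^*$ be the reflection equation algebra, the dual being chosen so that $V \otimes V^* \rightarrow \Bbbk$ is a morphism.
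A cylinder structure $e$ on $N$ gives morphisms
\[
  N \otimes V \otimes V^* \xrightarrow{e_V \otimes 1} N \otimes V \otimes V^* \longrightarrow N,
\]
and hence a $\U$-linear map $\F \rightarrow \cE(N)$.
The product of $\F$ is built from the braiding in such a way that \eqref{eq: cylinder} makes this map multiplicative (\cite{BBJ18}, \cite{Kol20}).
So we have homomorphisms of $\U$-module algebras
\[
  \phi_\gamma \colon \F \rightarrow \cE(\one), \qquad \phi_\Lambda \colon \F \rightarrow \cE(M).
\]
Let $\chi_\gamma$ and $\chi_\Lambda$ be their composites with $\ev$.
By the form of $\Theta$ in \eqref{eq: braiding},
\begin{equation}\label{eq: chi}
  \chi_\gamma(v \otimes f) = f(\cK^\gamma v), \qquad \chi_\Lambda(v \otimes f) = f(\vartheta \Lambda^{-2} v),
\end{equation}
where $\Lambda$ acts on $V_\mu$ by $\Lambda(\mu)$.

Let $\star$ stand for $\gamma$ or $\Lambda$, and let $J_\star$ be the largest $\U$-submodule of $\ker \chi_\star$.
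It contains $\ker \phi_\star$.
Call $\star$ \emph{full} if $\F/J_\star$ contains $V(\lambda)$ for every $\lambda \in \check X^+$.
In that case, Lemma \ref{lem: mult} shows that $J_\star = \ker \phi_\star$ and that $\phi_\star$ is surjective.

\begin{defi}
A triple $(u,\gamma,\Lambda)$ is \emph{matched} if $\gamma$ belongs to the parameters of $\Ui_u$, both $\gamma$ and $\Lambda$ are full, and $J_\gamma = J_\Lambda$.
\end{defi}

This property is not affected by extension of the ground field.
For a matched triple, we obtain an isomorphism
\[
  \psi \colon \cE(\one) \xrightarrow{\sim} \cE(M) = \cE(\overline M), \qquad \psi \phi_\gamma = \phi_\Lambda.
\]
So Proposition \ref{prop: criterion} applies, with $t = \Lambda(\alpha_o)^2$.

\subsection{Formal parameters}
In this and the next subsection, $\A := \C[[\hbar]]$, $q^{1/n} = e^{\hbar/n}$, and $\Bbbk$ is an algebraic closure of $\C((\hbar))$.
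A bar denotes reduction modulo $\hbar$.
The standard lattices span a subalgebra $\F_\A \subset \F$, with $\F_\A/\hbar\F_\A = \C[G]$ and $G$ acting by conjugation.
The following proof is the usual tangent space computation for equivariant deformations of an ideal (cf.\ \cite{AB05}).

\begin{prop}\label{prop: formal}
Let $u = q_o^n$ with $n \in \Z$.
Then there is a matched triple $(u,\gamma,\Lambda)$ such that $\gamma$ and $\Lambda$ take values in $\A^\times$ and $\Lambda(\alpha_o)^2 \not\equiv 1 \pmod \hbar$.
\end{prop}

\begin{proof}
\emph{Step 1: the classical limit.}
Choose $\gamma$ with values in $\A^\times$.
By Proposition \ref{prop: K}, $\cK$ can be reduced modulo $\hbar$.
By \eqref{eq: cylinder}, the reduction is a monoidal automorphism of the forgetful functor, that is, an element $\overline\cK \in G$.

The parameters satisfy $\overline\varsigma_{\tau(k)} = (-1)^{\langle 2\rho_\bullet^\vee, \alpha_k \rangle} \overline\varsigma_k$.
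Hence the reductions of the generators of $\Ui_u$, up to additive constants, generate together with the $\theta$-fixed part of the Cartan subalgebra the fixed point subalgebra of an involution with our Satake diagram (\cite[Sections 2 and 10]{Kol14}).
This subalgebra is conjugate to $\fl$, and $\overline\cK$ commutes with it.
So $\overline\cK$ is conjugate to an element $g$ of the center $Z(L)$.
By \eqref{eq: corner}, $g$ is not central in $G$.
Thus $g(\alpha_o) \neq 1$, and the centralizer of $g$ is $L$.
Its conjugacy class $C \simeq G/L$ is closed and smooth.

We have $Z(L) = Z(L)^\circ Z(G)$.
After multiplying $\gamma$ by an element of $Z(G)$, we may assume that $g \in Z(L)^\circ$.
Then $g$ has a square root in $Z(L)$.
From now on we consider those $\Lambda \in Z(L)(\A)$ for which $\overline\Lambda^{-2} = g$.

\emph{Step 2: flatness.}
Let $\star$ be $\gamma$ or such a $\Lambda$, and put $J_{\star,\A} := J_\star \cap \F_\A$.
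By \eqref{eq: chi}, $\chi_\star$ reduces to evaluation at a point of $C$.
So the reduction of $J_{\star,\A}$ lies in the ideal $\mathfrak a \subset \C[G]$ of $C$.
Hence the torsion-free module $\F_\A/J_{\star,\A}$ maps onto $\C[C]$.
Comparing the multiplicities in Lemmas \ref{lem: classical} (1) and \ref{lem: mult}, we see that $\star$ is full and that the reduction of $J_{\star,\A}$ equals $\mathfrak a$.
In particular $J_\star$ is an ideal.

\emph{Step 3: successive approximation.}
Put $J := J_{\gamma,\A}$.
Suppose that $\chi_\Lambda(J) \subseteq \hbar^r \A$ for some $r \geq 1$.
For $r = 1$ this holds for every $\Lambda$ as above.

If $x \in \F_\A$ and $\chi_\Lambda$ takes values in $\hbar \A$ on the submodule generated by $x$ over the integral form of $\U$, then $\overline x \in \mathfrak a$, so $x \in J_{\Lambda,\A} + \hbar \F_\A$.
Applying this $r$ times, we can write each $x \in J$ as
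\[
  x = x' + \hbar^r x'', \qquad x' \in J_{\Lambda,\A},\ x'' \in \F_\A.
\]
The restriction of $\overline{x''}$ to $C$ depends only on $\overline x$.
We obtain a $\C[G]$-linear and $G$-equivariant map $\mathfrak a \rightarrow \C[C]$, that is, an invariant section of the normal bundle of $C$ in $G$.
The normal space at $g$ is $\fl$, so the value of the section at $g$ is an element $z$ of the center of $\fl$.
This means that
\[
  \hbar^{-r} \chi_\Lambda(x) \equiv \tfrac{d}{ds}\big|_{s=0} \, \overline x(g \exp sz) \pmod \hbar \qquad (x \in J).
\]
By \eqref{eq: chi}, the element $\Lambda' := \Lambda \exp(\hbar^r z/2)$ satisfies $\chi_{\Lambda'}(J) \subseteq \hbar^{r+1}\A$.

Passing to the limit, we find $\Lambda$ with $\chi_\Lambda(J) = 0$.
Then $J_\gamma \subseteq J_\Lambda$.
Equality holds because both are full.
\end{proof}

\subsection{The value of the parameter}
For $n \in \Z$, fix a triple as in Proposition \ref{prop: formal}, and put $y_n := q_o^{h^\vee} \Lambda(\alpha_o)^2$.
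We compute $y_n$ by means of quantum traces.

Let $N$ be an object with scalar endomorphisms, and $N'$ a simple summand of multiplicity one in a semisimple object $N \otimes V$.
The partial quantum trace over $V$ of the projection onto $N'$ is a scalar.
We call it the \emph{trace} of $N'$.
It is preserved by equivalences of module categories.

\begin{lem}\label{lem: trace}
Let $t = q_o^{-h^\vee} y \notin q^{2\Z}$.
The traces of $M(\varpi) \subset M \otimes V(\varpi)$ and of $M(-\varpi) \subset M \otimes V(\varpi)^*$ are $D(y)$ and $D(y^{-1})$, respectively, where
\[
  D(y) := \prod_{\beta \in \Sigma} q_o^{-1} \frac{q_o^2 q^{2(\rho_\fl,\beta)} y - 1}{q^{2(\rho_\fl,\beta)} y - 1}.
\]
The function $D$ is injective on $\{ y \in \A^\times \mid \overline y \neq 1 \}$.
\end{lem}

\begin{proof}
The decomposition into parabolic Verma modules holds over the local ring at any $\sigma$ with $\sigma^2 \notin q^{2\Z}$.
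So the two traces are rational functions of $\sigma$, regular at such points.
For $\sigma = q_o^n$ with $n \gg 0$, the projections specialize.
They descend to the projections of $V(n\varpi) \otimes V(\varpi)$ and $V(n\varpi) \otimes V(\varpi)^*$ onto $V((n \pm 1)\varpi)$.
There the traces are $\dim_q V((n \pm 1)\varpi)/\dim_q V(n\varpi)$.
The formulas now follow from Weyl's dimension formula.
For the second one we use that the multiset $\{ (\rho_\fl,\beta) \mid \beta \in \Sigma \}$ is symmetric about $0$.

The function $\hbar^{-1} \log D(y)$ is a power series in $\hbar$ whose coefficients are regular for $y \neq 1$.
Its constant term is $d_o |\Sigma| (y+1)/(y-1)$, which is injective with nonvanishing derivative.
Hensel's lemma gives the last assertion.
\end{proof}

\begin{prop}\label{prop: value}
For infinitely many $n \in \Z$ we have $y_n = -q_o^{2n}$ or, in the tube case only, $y_n = -q_o^{-2n}$.
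\end{prop}

\begin{proof}
Let $u$ be an integral power of $q_o$, and suppose that $\cE(\one) \simeq \cE(M)$ for some $y \in \A^\times$ with $\overline y \neq 1$.
By Proposition \ref{prop: criterion} and Lemma \ref{lem: nonresonant}, $\Ci_u$ is semisimple and $\Psi(M(\pm\varpi))$ are one-dimensional.
By Lemma \ref{lem: shift} (1), the one-dimensional summands of $V(\varpi)$ are $\Psi(M(\varpi))$ and, in the tube case, $\Psi(M(-\varpi))$.
Their traces depend only on $u$.
So Lemma \ref{lem: trace} shows:
\begin{equation}\label{eq: unique}
  \text{$y$ is determined by $u$, up to inversion in the tube case.}
\end{equation}

Consider $u = 1$.
In the tube case, conjugation by a character with $x(\alpha_i) = (-1)^{\delta_{i,o}}$ preserves $\Ui_1$ and sends $B_o$ to $-B_o$.
Hence it exchanges the two one-dimensional summands of $V(\varpi)$.
In the other case, consider the diagram automorphism $\tau$ followed by conjugation by a character with $x(\alpha_i) = \epsilon^{\delta_{i,o}}$.
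It preserves $\Ui_1$, and carries $V(\varpi)$ with its unique one-dimensional summand to $V(\varpi)^*$ with its unique one-dimensional summand.
Both automorphisms fix $K_{2\rho}$, so they preserve traces.
We get $D(y_0) = D(y_0^{-1})$, and therefore $y_0 = -1$.

Let $\Psi$ be the equivalence for $u = 1$, and set $N_a := \Psi(M(a\varpi))$ for $a \in \Z$.
Then $N_{a+1}$ is a one-dimensional summand of $N_a \otimes V(\varpi)$.
By Lemma \ref{lem: shift} (2) and induction on $a \geq 0$, the module $N_a \otimes V$ is the restriction of $V$ to $\Ui_u$ with $u = q_o^{n(a)}$, where $n(0) = 0$.
Outside the tube case we have $n(a) = a$.
In the tube case, $N_{a-1}$ and $N_{a+1}$ are the two different one-dimensional summands of $N_a \otimes V(\varpi)$.
So $n(a-1)$ and $n(a+1)$ are $n(a) \pm 1$ in some order, and $|n(a)| = a$.

Thus the algebra $\cE(\one)$ for $u = q_o^{n(a)}$ equals $\cE(N_a) \simeq \cE(M(a\varpi))$.
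The latter is the algebra $\cE(M)$ for $y = y_0 q_o^{2a} = -q_o^{2a}$.
The assertion now follows from \eqref{eq: unique}.
\end{proof}

\subsection{Arbitrary parameters}
We return to an arbitrary $\Bbbk$.

\begin{thm}\label{thm: main}
Let $u \in \Bbbk^\times$ and $t = -q_o^{-h^\vee} u^2$.
Then $\cE(\one) \simeq \cE(M) = \cE(\overline M)$ as $\U$-module algebras.
Consequently, the Main Theorem holds.
\end{thm}

\begin{proof}
\emph{Step 1: the generic point.}
Consider the variety of triples $(u,\gamma,\Lambda)$ in which $\gamma$ belongs to the parameters of $\Ui_u$, $\Lambda(\alpha_j) = 1$ for $j \neq o$, and $\Lambda(\alpha_o)^2 = -q_o^{-h^\vee} u^2$.
It is a finite \'etale cover of the $u$-line $\Bbbk^\times$.
Proposition \ref{prop: value} provides infinitely many matched triples on it.
Indeed, if $y_n = -q_o^{-2n}$, we replace $u = q_o^n$ by $-q_o^{-n}$, which does not change $\Ui_u$.
The coordinates of these triples are algebraic over $\mathbb{Q}(q)$, so they define points over $\Bbbk$.

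Let $S$ be an irreducible component containing infinitely many of them.
It is a smooth curve which maps onto $\Bbbk^\times$.
By Proposition \ref{prop: K} and \eqref{eq: chi}, the functionals $\chi_\gamma$ and $\chi_\Lambda$ are regular on $S$.
For a finite-dimensional submodule $W \subset \F$, the spaces $J_\gamma \cap W$, $J_\Lambda \cap W$, and their intersection are kernels of matrices over $\Bbbk[S]$.
Their dimensions take the generic values at almost all points, and can only increase at the others.
The same applies to each isotypic part of $W$.
Hence the generic point of $S$ is matched.
Let $\psi$ be the resulting isomorphism over $\Bbbk(S)$.

\emph{Step 2: two lattices.}
Let $R$ be the local ring of $S$ at a point above the given $u$, and $p$ a uniformizer.
For $\lambda \in \check X^+$, let $T_\lambda \colon V(\lambda) \rightarrow \one$ be the morphism over $\Bbbk(S)$ with $T_\lambda(v_\lambda) = 1$.
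By \eqref{eq: triangular}, it is defined over $R$.
Let $\cE_1$ be the $R$-span of the elements $T_\lambda \otimes v$, where $v$ is defined over $\Bbbk$.
It is the subalgebra formed by the morphisms defined over $R$.
By Lemma \ref{lem: mult}, $\cE_1/p\cE_1$ is the algebra $\cE(\one)$ at $u$.

Since $\cK$ is an automorphism over $R$, the morphism $T_\lambda \cK$ is a unit multiple of $T_\lambda$.
By \eqref{eq: corner}, $T_\lambda(v_{-\lambda})$ is a unit.
So the $\lambda$-component of $\cE_1$ is generated by the lowest weight vector $a_\lambda$ with $\ev(a_\lambda) = 1$.
As $\ev$ is a character, $a_\lambda^2 = a_{2\lambda}$.

Similarly, let $\cE_2$ be the subalgebra formed by the morphisms $M \otimes V \rightarrow M$ defined over $R$.
Its $\lambda$-component is generated by a lowest weight vector $b_\lambda$ whose action on $M$ is nonzero modulo $p$.
So $\cE_2/p\cE_2$ embeds into the algebra $\cE(M)$ at $t$, and contains all $V(\lambda)$ with $\lambda \in \check X^+$.
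By Lemma \ref{lem: mult}, it equals $\cE(M) = \cE(\overline M)$.
By Lemma \ref{lem: mult} (2), $b_\lambda^2$ is nonzero modulo $p$, so it is a unit multiple of $b_{2\lambda}$.

\emph{Step 3: the lattices coincide.}
For $\lambda \in \check X^+$, let $x_\lambda := v_{-\lambda} \otimes v_\lambda^* \in \F$.
It is a lowest weight vector of weight $-2\lambda$.
By \eqref{eq: corner} and \eqref{eq: chi}, $\phi_\gamma(x_\lambda)$ is a unit multiple of $a_{2\lambda}$.

We compute $\phi_\Lambda(x_\lambda)$ from \eqref{eq: braiding}.
In $c_{M,V}$ the element $\Theta$ acts trivially, because $v_{-\lambda}$ is a lowest weight vector.
In $c_{V,M}$ it acts on $M$ through $\U^-$.
As a $\U^-$-module, $M = \U^-/\sum_{j \neq o} \U^- F_j$ does not depend on the point of $S$.
Hence $\phi_\Lambda(x_\lambda)$ acts on $M$ as $\Lambda(\lambda)^2$ times a constant operator.
This operator is nonzero, because $\phi_\Lambda(x_\lambda) = \psi\phi_\gamma(x_\lambda) \neq 0$.
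So $\phi_\Lambda(x_\lambda)$ is a unit multiple of $b_{2\lambda}$.

It follows that $\psi(a_\lambda)^2$ is a unit multiple of $b_\lambda^2$.
Since $\psi(a_\lambda) \in \Bbbk(S) b_\lambda$, it is a unit multiple of $b_\lambda$.
Therefore $\psi(\cE_1) = \cE_2$.
Reduction modulo $p$ gives the required isomorphism, and Proposition \ref{prop: criterion} gives the Main Theorem.
\end{proof}

\section{Applications}\label{sec: app}
Throughout this section, the parameters are arbitrary and $t$ is given by \eqref{eq: y}.
For $\nu \in X_\fl^+$ we set
\[
  L^\imath(\nu) := \Psi(L(\nu)), \qquad \Delta^\imath(\nu) := \Psi(M(\nu)), \qquad \nabla^\imath(\nu) := \Psi(M(\nu)^\vee).
\]
We call $\Delta^\imath(\nu)$ and $\nabla^\imath(\nu)$ the \emph{Weyl} and \emph{dual Weyl modules}.
Both have dimension $\dim V_\fl(\nu)$.

\subsection{Simple integrable modules}
Suppose that $t = q_o^{2s} \in q^{2\Z}$, where $s \in \mathbb{Q}$.
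By Etingof and Kazhdan \cite[Section 4]{EK08}, the character of $L(\nu)$ is that of the simple $\g$-module of highest weight $s\varpi + \nu$, up to the shift by $s\varpi$.
Let $W_s$ be the integral Weyl group of $s\varpi$, with length function $\ell$ and Kazhdan--Lusztig polynomials $P_{x,w}$.
Write $s\varpi + \nu = w \cdot \lambda$, with $\lambda$ antidominant and $w \in W_s$ of minimal length.

\begin{thm}\label{thm: simple}
The nonzero modules $L^\imath(\nu)$, $\nu \in X_\fl^+$, form a complete list of pairwise non-isomorphic simple integrable $\Ui$-modules.
If $t \notin q^{2\Z}$, then $L^\imath(\nu) = \Delta^\imath(\nu)$ for all $\nu$.
If $t \in q^{2\Z}$, then
\[
  \dim L^\imath(\nu) = \sum_{x} (-1)^{\ell(w)-\ell(x)} P_{x,w}(1) \dim V_\fl(x \cdot \lambda),
\]
where $x$ runs over the elements $x \leq w$ of $W_s$ for which $x \cdot \lambda$ is $\fl$-dominant.
\end{thm}

\begin{proof}
A simple integrable module is a quotient of some $V^\imath(\lambda',\mu')$, so it lies in $\Ci$.
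The first two assertions follow from the Main Theorem and Lemma \ref{lem: nonresonant}.
The Kazhdan--Lusztig formula (\cite[Chapter 8]{Hum08}) expresses $\ch L(\nu)$ as the sum, over all $x \leq w$, of $(-1)^{\ell(w)-\ell(x)} P_{x,w}(1)$ times the Verma character of highest weight $x \cdot \lambda$.
The character of $M(\mu)$ involves exactly one Verma character with $\fl$-dominant highest weight, namely its own.
So the $\fl$-dominant terms give the expansion of $[L(\nu)]$ in the classes $[M(\mu)]$.
It remains to apply $\dim \Psi = \rk$.
\end{proof}

\begin{thm}\label{thm: ss}
The following are equivalent.
\begin{enumerate}
  \item The category $\Ci$ is semisimple.
  \item Every $V(\lambda)$ is semisimple as a weight $\Ui$-module.
  \item $t \notin q^{2\Z}$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{prop: Ci}, and (3) implies (1) by Lemma \ref{lem: nonresonant}.
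Suppose that $t = q_o^{2s} \in q^{2\Z}$.
The set $\Sigma$ contains a root $\beta$ with $(\beta,\beta) = 2$, and this root is integral for $s\varpi$.
So $W_s$ is larger than the Weyl group of $\fl$.
For $n \gg 0$, the weight $(s+n)\varpi$ is dominant and regular.
The character of $L(n\varpi)$ is then an alternating sum of Verma characters over $W_s$, whereas that of $M(n\varpi)$ is the alternating sum over the Weyl group of $\fl$.
Hence $M(n\varpi)$ is not simple.

By Lemma \ref{lem: growth}, its socle is a simple module $L(\nu)$ of rank one, and $\nu \neq n\varpi$.
By reciprocity, both $M(\nu)$ and $M(n\varpi)$ occur in $P(\nu)$, so $[P(\nu) : L(\nu)] \geq 2$.
Thus the projective cover of $L^\imath(\nu)$ is not simple.
\end{proof}

\begin{ex}
Let $\g = \mathfrak{so}_5$ and $u^2 = -q^6$, so that $t = 1$.
Write $\nu + \rho$ in the usual coordinates, in which $\rho = (\frac32,\frac12)$.
For a regular dominant weight $(a,b)$, the $\fl$-dominant weights in its orbit are $(a,b)$, $(b,a)$, $(-b,a)$, $(-a,b)$.
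The Weyl modules have dimensions $2b$, $2a$, $2a$, $2b$.
All the Kazhdan--Lusztig polynomials equal $1$, so the modules $L^\imath(\nu)$ have dimensions $0$, $2b$, $2(a-b)$, $2b$.
For $(a,b) = \rho$ we find a two-dimensional simple module, although all the Weyl modules in its block have odd dimension.
\end{ex}

\subsection{Space of matrix coefficients}
Let $\mathbf{O}^\imath$ be the span of the matrix coefficients of the objects of $\Ci$, taken in the dual of the modified form of $\Ui$.
When $\Ci$ is semisimple, it has a Peter--Weyl decomposition as in \cite[Proposition 5.2.3]{Wat24}.
In general we have the following.

\begin{thm}\label{thm: PW}
\begin{enumerate}
  \item The restriction of $V(\lambda)$ has a filtration by Weyl modules, in which $\Delta^\imath(\nu)$ occurs as often as $V_\fl(\nu)$ occurs in the simple $\g$-module of highest weight $\lambda$.
  \item If $L^\imath(\nu) \neq 0$, then $[\Delta^\imath(\mu) : L^\imath(\nu)] = [M(\mu) : L(\nu)]$. The projective cover of $L^\imath(\nu)$ has a filtration by Weyl modules in which $\Delta^\imath(\mu)$ occurs this many times.
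  \item The projective and the injective objects of $\Ci$ coincide.
  \item The $\Ui$-module $\mathbf{O}^\imath$ has a filtration by dual Weyl modules in which $\nabla^\imath(\mu)$ occurs $\dim V_\fl(\mu)$ times, for every $\mu \in X_\fl^+$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2), apply the exact functor $\Psi$ to the filtrations of $M \otimes V(\lambda)$ and $P(\nu)$ and to a composition series of $M(\mu)$.

By duality, $\bO_t$ has a nonzero injective object $Q$.
By Proposition \ref{prop: O generated} and adjunction, some $Q \otimes V$ maps onto $\overline M$.
So every object is a quotient of an injective object $Q \otimes V'$.
Hence projectives are injective, and the converse follows by duality.
This proves (3).

We have $\Hom(N, \mathbf{O}^\imath) = N^*$ for $N \in \Ci$.
So $\mathbf{O}^\imath$ is the direct sum of the injective hulls $\Psi(P(\nu)^\vee)$ of the simple modules $L^\imath(\nu)$, each taken $\dim L^\imath(\nu)$ times.
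Dualizing the filtrations of the $P(\nu)$, we obtain a filtration in which $\nabla^\imath(\mu)$ occurs
\[
  \sum_\nu [M(\mu) : L(\nu)] \dim L^\imath(\nu) = \dim \Delta^\imath(\mu) = \dim V_\fl(\mu)
\]
times.
This proves (4).
\end{proof}

\end{document}
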